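# A geometric threshold for the stable recovery of density and Lamé parameters from elastic waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a smooth isotropic elastic body in a bounded domain of $\mathbb R^3$ and ask when its density and Lamé parameters depend Hölder continuously on the dynamic Dirichlet-to-Neumann map. The answer is governed by a property of the $P$ speed that we call illumination: every small mirror placed in the body reflects some $P$ ray coming from outside back to the outside. For an open dense set of illuminating speeds, we prove stability of all three parameters with every Hölder exponent below one. Open sets of trapped rays are allowed, and nothing is assumed about the $S$ speed. If illumination fails on an open set, this conclusion is false for some medium with the given $P$ speed. We also give an explicit medium near which no Hölder estimate holds, whatever the exponent, the observation time and the a priori smoothness. For radial speeds, the threshold for illumination is an outward drop of $r/c_P(r)$ by the factor $\sqrt2$.

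## 1. Introduction

The aim of this paper is to decide when the density and the Lamé parameters of an elastic body can be recovered stably from waves observed at its boundary.

Uniqueness in this problem has a long history. Rachele [R1, R2] recovered the wave speeds and then the density in the absence of caustics. Under a convex foliation condition, Stefanov, Uhlmann and Vasy [SUV2] recovered the speeds, and Bhattacharyya [B] recovered the density away from the set where $c_P=2c_S$. These results were carried across interfaces in [CHKU, SUV3] and, for the density, by Bhattacharyya, de Hoop, Katsnelson and Uhlmann [BHKU]. Zhai [Z] removed the exceptional set for smooth media. Very recently the static problem was solved in [O, DD1], and Diao, Dong, Durdiev and Zhou [DDDZ] proved uniqueness in the dynamic problem with no geometric hypothesis. The modulus of continuity obtained by the static method is logarithmic [DD2].

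For the scalar wave equation, Hölder estimates are known for simple metrics [SU1, BD, M], under convex foliation [SUV1], and for potentials when the trapped set is hyperbolic [AG]; see also [BZ]. These arguments pass through a geodesic ray transform. That transform misses the singularities of a layered perturbation inside a low velocity zone, because the rays tangent to the layers are trapped. Arnaiz and Guillarmou [AG] ask how stable the problem is beyond simple geometries, and expect Hölder estimates to fail in general; see also [KRS]. We know of no earlier example of such a failure with smooth coefficients, data on the whole boundary and arbitrarily long observation time.

Let $\Omega\subset\mathbb R^3$ be a bounded domain with smooth boundary. A *medium* is a real triple $m=(\lambda,\mu,\rho)\in C^\infty(\overline\Omega)^3$ with $\mu>0$, $3\lambda+2\mu>0$ and $\rho>0$. Its wave operator is
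$$\mathcal P_m=\rho\,\partial_t^2-L,\qquad Lu=\operatorname{div}\sigma(u),\qquad \sigma(u)=\lambda(\operatorname{div}u)I+2\mu\widehat\nabla u,$$
where $\widehat\nabla$ is the symmetric gradient. The $P$ speed is $c=c_P=\sqrt{(\lambda+2\mu)/\rho}$. The Dirichlet-to-Neumann map is $\Lambda_mg=\sigma(u)\nu|_{\partial\Omega}$, where $\mathcal P_mu=0$, $u|_{\partial\Omega}=g$, and $u=0$ for $t<0$. We fix an integer $s\ge2$ and measure the data by
$$\|\Lambda\|_{s,T}=\sup\big\{|\langle\Lambda g,g'\rangle| :\ g,g'\in C_c^\infty((0,T)\times\partial\Omega),\ \|g\|_{H^s},\|g'\|_{H^s}\le1\big\}.$$
Functions on $\Omega$ are extended by zero when we take their $H^{-M}(\mathbb R^3)$ norm, written $\|\cdot\|_{-M}$.

Think of a covector $(y,\eta)$ as a mirror at $y$ with normal $\eta$. An *echo* is a $P$ ray that enters from outside, is reflected by the mirror, and leaves again. The speed is *illuminating* if every mirror has an echo. It is *strongly illuminating* if the echo can be chosen so that the incident and reflected rays, when continued, meet simultaneously elsewhere only at smaller angles. Precise definitions are in Section 2. We prove the following.

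**Theorem 1.1.** *Let $m_0$ be a medium with strongly illuminating $P$ speed. There are $T,M,C>0$ and a neighborhood $\mathcal N$ of $m_0$ in $C^\infty(\overline\Omega)^3$ such that*
$$\|m-\tilde m\|_{-M}\le C\|\Lambda_m-\Lambda_{\tilde m}\|_{s,T},\qquad m,\tilde m\in\mathcal N.\tag{1.1}$$
*For every $j\ge0$ and $0<\alpha<1$ there are a smaller neighborhood and a constant for which*
$$\|m-\tilde m\|_{C^j(\overline\Omega)}\le C\|\Lambda_m-\Lambda_{\tilde m}\|_{s,T}^{\alpha}.\tag{1.2}$$

**Theorem 1.2.** *The strongly illuminating speeds form an open dense subset of the illuminating speeds. They include every non-trapping speed.*

**Theorem 1.3.** *Let $c$ be a speed and $m_0=(c^2-2\mu_0,\mu_0,1)$, where $0<\mu_0<\frac34\min c^2$ is constant. Consider the estimate*
$$\|m-\tilde m\|_{-M}\le C\|\Lambda_m-\Lambda_{\tilde m}\|_{s,T}^{\alpha},\qquad m,\tilde m\in\mathcal N,\tag{1.3}$$
*with arbitrary $T,M,C$ and an arbitrary $C^\infty$ neighborhood $\mathcal N$ of $m_0$.*

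*(a) If the covectors that have an echo are not dense in $T^*\Omega$, then (1.3) is false for every $\alpha>1/2$.*

*(b) If $\overline\Omega$ contains a ball $\{|x|\le R\}$ with $R>1+\sqrt2$ on which $c=(1+|x|^2)/2$, then (1.3) is false for every $\alpha>0$.*

Illumination thus plays the part for this inverse problem that geometric control [BLR] plays for observability. The speed in (b) is Maxwell's fish-eye.

**Remark 1.4.** Let $\Omega=\{|x|<R\}$, let $c$ be radial, and put
$$p(r)=\frac r{c(r)},\qquad \Gamma=\sup_{0<r\le r'\le R}\frac{p(r)}{p(r')}.$$
The Herglotz condition $p'>0$ forces $\Gamma=1$. We show in Section 2 that $c$ is illuminating if $\Gamma<\sqrt2$, and that Theorem 1.3(a) applies if $\Gamma>\sqrt2$. For a thin low velocity layer, the threshold is a drop in speed of about 29 percent.

**Remark 1.5.** Only one of the two media in Theorem 1.1 needs to be near $m_0$; see Corollary 4.4. That corollary is the only place where we use the uniqueness theorems cited above.

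Our proof of stability uses reflected waves. That reflection amplitudes at several angles separate the three parameters is classical in linearized seismic imaging [BB]. The known difficulty is that the two rays may meet a second time, so that another scatterer masks the first. This is usually excluded by the traveltime injectivity condition [KSV]; Stolk [St] studied its failure. We allow further meetings at smaller angles. They involve lower frequencies of the unknown and can be absorbed in a sufficiently negative norm.

To remove the resulting compact error we prove injectivity of the linearized problem on distributions. This step is a linear version of the argument of [O, DD1], with its three polarizations and its holomorphic dependence on a null direction; the latter idea goes back to Eskin [E]. We return to the nonlinear problem by interpolation, as in [SU2].

For instability we compare two fine gratings that differ only in phase. Their averaged effects are visible but equal, and we show that the phase is invisible.

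### The linearized data

All dot products and pairings are bilinear. For a triple $f=(f_\lambda,f_\mu,f_\rho)$ of distributions supported in $\overline\Omega$, set
$$\mathcal B_f(u,v)=\int_{\mathbb R}\Big(\langle f_\lambda,\operatorname{div}u\operatorname{div}v\rangle+2\langle f_\mu,\widehat\nabla u:\widehat\nabla v\rangle-\langle f_\rho,u_t\cdot v_t\rangle\Big)dt.$$
Let $\tilde u$ be the forward solution for $\tilde m$ with boundary value $g$, and $v$ the backward solution for $m$ with boundary value $g'$. Green's formula gives
$$\langle(\Lambda_{\tilde m}-\Lambda_m)g,g'\rangle=\mathcal B_f(\tilde u,v),\qquad f=1_\Omega(\tilde m-m).\tag{1.4}$$

Suppose $m$ has been extended to $\mathbb R^3$. Let $u^F$ and $v^F$ be the solutions of $\mathcal P_mu=F$ on $\mathbb R\times\mathbb R^3$ that vanish in the far past and in the far future, respectively. Define
$$|f|_{m,T}=\sup\big\{|\mathcal B_f(u^F,v^{F'})| :\ F,F'\in C_c^\infty((0,T)\times\overline\Omega^{\,c}),\ \|F\|_{H^s},\|F'\|_{H^s}\le1\big\}.$$

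## 2. Geometric assumptions and notation

Fix an open ball $D\supset\overline\Omega$. A *speed* is a smooth positive function on $\mathbb R^3$ that is constant outside $D$. Speeds carry the $C^\infty$ topology. The hypothesis of Theorem 1.1 means that $m_0$ has an extension to a medium on $\mathbb R^3$, constant outside $D$, with strongly illuminating $P$ speed. We extend nearby media $m$ by applying to $m-m_0$ a continuous linear extension operator with values in $C_c^\infty(D)$.

### Geodesics and bicharacteristics

Let $H(x,\xi)=c(x)|\xi|$ and let $\Phi^t$ be its Hamilton flow on $T^*\mathbb R^3\setminus0$. The base point of $\Phi^t(y,\eta)$ is $\gamma_{y,\eta}(t)$, a unit speed geodesic of $c^{-2}dx^2$. The speed is *non-trapping* if no complete geodesic lies in $\overline\Omega$. A covector is *incoming* if $\gamma_{y,\eta}(-\ell)\notin\overline\Omega$ for some $\ell>0$. We write $R_\eta$ for the reflection in the plane $\eta^\perp$.

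### Illumination condition

**Definition 2.1.** An *echo* of $(y,\eta)$ consists of covectors $\eta_\pm$ and times $\ell_\pm>0$ such that
$$|\eta_+|=|\eta_-|,\qquad \eta_++\eta_-\in\mathbb R\eta\setminus0,\qquad \gamma_{y,\eta_\pm}(-\ell_\pm)\notin\overline\Omega.$$
For $t\in I=[-\ell_+,\ell_-]$ put
$$(x_\pm(t),\xi_\pm(t))=\Phi^{\pm t}(y,\eta_\pm),\qquad \mathsf d(t)=x_+(t)-x_-(t).$$
A *collision* is a zero of $\mathsf d$ in $I$. The echo is *dominant* if at every collision $t\ne0$,
$$H(x_+,\xi_++\xi_-)<H(y,\eta_++\eta_-).$$
A speed is *illuminating* if every nonzero covector over $\overline\Omega$ has an echo, and *strongly illuminating* if every such covector has a dominant echo.

**Lemma 2.2.** *Given a dominant echo, there are $t_0,\delta_0>0$ and $\kappa<1$ with the following property. For all nearby $(c,y,\eta_\pm)$ with $|\eta_+|=|\eta_-|$, and the same $\ell_\pm$:*

1. *$x_+(-\ell_+)$ and $x_-(\ell_-)$ are at distance at least $\delta_0$ from $\overline\Omega$;*
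2. *$|\mathsf d(t)|\ge\delta_0|t|$ for $|t|\le t_0$;*
3. *if $t\in I$, $|t|\ge t_0$ and $|\mathsf d(t)|\le\delta_0$, then*
$$|\dot{\mathsf d}|\ge\delta_0,\qquad|\xi_++\xi_-|\ge\delta_0,\qquad H(x_+,\xi_++\xi_-)\le\kappa H(y,\eta_++\eta_-).$$

*Proof.* At a collision, $|\xi_+|=|\xi_-|$ and $\dot{\mathsf d}=c\,(\xi_++\xi_-)/|\xi_+|$. This is nonzero, since $\xi_+=-\xi_-$ would give $\eta_+=-\eta_-$ by reversibility of the flow. The assertions now follow from continuity and the compactness of $I$. ∎

Let $\mathcal E\subset T^*\mathbb R^3\setminus0$ be the closure of the set of covectors whose geodesic meets $\overline\Omega^{\,c}$. It is conic, symmetric under $\xi\mapsto-\xi$, and invariant under the flow. It contains every covector over $\Omega^c$, so rays outside $\mathcal E$ stay in $\Omega$ for all time. We call $(x,e)$ *dark* if
$$R_e\mathcal E_x\cap\mathcal E_x=\emptyset.$$
This forces $x\in\Omega$ and $\mathcal E_x\cap e^\perp=\emptyset$. Dark covectors form an open set and have no echo.

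**Lemma 2.3.** *If the covectors that have an echo are not dense in $T^*\Omega$, then a dark covector exists.*

This lemma and Theorem 1.2 are proved in Appendix A.

### Radial speeds

Consider the setting of Remark 1.4. If $\beta$ is the angle between a ray and the radial line, then $p(r)\sin\beta$ is constant along the ray. A ray with $\sin\beta<1/\Gamma$ at some point leaves $\overline\Omega$ when followed outward. When followed inward it turns and leaves too, unless $p(r)\sin\beta$ is a critical value of $p$.

By Sard's theorem, the incoming directions at a point $x\ne0$ therefore contain an open dense subset of the double cone $\sin\beta<1/\Gamma$. If $\Gamma<\sqrt2$, this cone has half-angle greater than $\pi/4$ and meets each of its reflections in a nonempty open set. At $x=0$ all directions are incoming. Hence $c$ is illuminating.

If $p(r')<p(r)/\sqrt2$ for some $r<r'$, then rays at radius $r$ with $\sin\beta>p(r')/p(r)$ never reach radius $r'$. For $|x|=r$, the set $\mathcal E_x$ then lies in a double cone of half-angle less than $\pi/4$. Every $e$ at angle $\pi/4$ to $x$ is dark.

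### Gaussian beams

We use the standard construction at a simple characteristic [Ra]; see [UZ] for the Lamé system. The $P$ characteristic is simple because $\lambda+\mu>0$.

Let $(x(t),\xi(t))=\Phi^t(y,\eta)$ on a bounded time interval, and let $\mathsf M_0$ be a complex symmetric matrix with $\operatorname{Im}\mathsf M_0>0$. There is a beam $U=e^{i\phi/h}A(t,x;h)$, supported in an arbitrarily thin tube around the ray, such that
$$\mathcal P_mU=O(h^\infty),\qquad A=A_0+O(h)\quad\text{in }C^\infty,\qquad A_0(0,y)=\eta/|\eta|,$$
$$\phi=\xi(t)\cdot(x-x(t))+\tfrac12\mathsf M(t)(x-x(t))\cdot(x-x(t))+O(|x-x(t)|^3).\tag{2.1}$$
Here $\mathsf M(0)=\mathsf M_0$, and $\operatorname{Im}\phi\ge C^{-1}|x-x(t)|^2$ on the support. The Taylor coefficients of $\phi$ and $A$ solve ordinary differential equations along the ray. All bounds are therefore uniform when $y,\eta,\mathsf M_0$ and the medium range over compact sets.

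## 3. Wave packets paired with an arbitrary distribution

For $a\in\mathcal S(\mathbb R^3)$ and $\mathsf g(X)=e^{-|X|^2/2}$, put
$$W^h_{y,\eta}a(x)=e^{i\eta\cdot(x-y)/h}a\Big(\frac{x-y}{\sqrt h}\Big),\qquad T_hf(y,\eta)=\langle f,W^h_{y,\eta}\mathsf g\rangle.$$
For an integer $N\ge0$ and $f$ supported in $\overline\Omega$, define
$$[f]_N=\sup\Big\{\Big(\frac h{H(y,\eta)}\Big)^N|T_hf(y,\eta)| :\ 0<h\le1,\ y\in\mathbb R^3,\ \tfrac12\le|\eta|\le2\Big\}.$$
This is finite when $f$ is bounded. The point of the next lemma is that its leading constant does not depend on $N$.

**Lemma 3.1.** *Fix $R\ge1$. There are continuous seminorms $\mathsf p,\mathsf p_N$ on $\mathcal S$, with $\mathsf p$ independent of $N$, such that for $R^{-1}\le|\eta|\le R$ and $h\le R^{-1}$,*
$$|\langle f,W^h_{y,\eta}a\rangle|\le\big(\mathsf p(a)+\sqrt h\,\mathsf p_N(a)\big)\Big(\frac{H(y,\eta)}h\Big)^N[f]_N+\mathsf p_N(a)\|f\|_{-N-5}.$$

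*Proof.* Dividing $h$ and $\eta$ by $|\eta|$ only dilates $a$, so assume $|\eta|=1$ and $h\le1$. Write
$$a(X)=\iint\tilde a(Y,Z)\,e^{iZ\cdot(X-Y)}\mathsf g(X-Y)\,dY\,dZ,$$
where $a\mapsto\tilde a$ is continuous into $\mathcal S(\mathbb R^6)$. Then
$$|\langle f,W^h_{y,\eta}a\rangle|\le\iint|\tilde a(Y,Z)|\,|T_hf(y+\sqrt hY,\eta+\sqrt hZ)|\,dY\,dZ.$$
For $\sqrt h|Z|\le\frac12$, use the definition of $[f]_N$ together with
$$H(y+\sqrt hY,\eta+\sqrt hZ)^N\le H(y,\eta)^N\big(1+C_N\sqrt h(|Y|+|Z|)\big).$$
For $\sqrt h|Z|>\frac12$, the last factor in the integral is at most $C_N(1+|Z|)^{2N+10}\|f\|_{-N-5}$. ∎

If $y$ lies outside a fixed neighborhood of $\overline\Omega$ and $|\eta|\le2$, Gaussian decay gives
$$|T_hf(y,\eta)|\le C_N\langle y\rangle^{-4}\|f\|_{-N-5}.\tag{3.1}$$
Moreover $\int T_hf(y,\eta)e^{i\eta\cdot y/h}dy=(2\pi h)^{3/2}\hat f(-\eta/h)$. It follows that $|\hat f(\zeta)|\le C_N\langle\zeta\rangle^{N+3/2}([f]_N+\|f\|_{-N-5})$, and hence
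$$\|f\|_{-N-4}\le C_N\big([f]_N+\|f\|_{-N-5}\big).\tag{3.2}$$

## 4. Recovery of the parameters

### Sketch of the proof of Theorem 1.1

We first collide two $P$ beams along a dominant echo. The collision at the mirror measures $T_hf$, and the others contribute at most a multiple of $\kappa^N[f]_N$. This gives a linear estimate with a compact error. We then show that the linearized data have no kernel, which removes the error. Finally we absorb the quadratic remainder in (1.4).

### 4.1. The estimate at high frequencies

**Proposition 4.1.** *Let $m_0$ be as in Theorem 1.1 and let $m_i\to m_0$ in $C^\infty$. There are $M,T_1,C$ such that for all large $i$ and all real bounded $f$ supported in $\overline\Omega$,*
$$\|f\|_{-M}\le C|f|_{m_i,T_1}+C\|f\|_{-M-1}.$$

*Proof.* Write $m=m_i$. All constants are independent of $i$, and those called $C_0$ are also independent of $N$. We have $\mathcal B_f(u,v)=\int\langle\tilde f,\mathbf b\rangle\,dt$, where
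$$\tilde f=(f_\lambda,\ c^2f_\rho,\ 2f_\mu),\qquad\mathbf b=\big(\operatorname{div}u\operatorname{div}v,\ -c^{-2}u_t\cdot v_t,\ \widehat\nabla u:\widehat\nabla v\big).$$

**The beams.** Fix $y_0\in\overline\Omega$ and $\frac12\le|\eta_0|\le2$. Since $\tilde f$ is real, $|T_h\tilde f|$ is even in $\eta$. We may therefore assume that $\eta_0=\eta_++\eta_-$ for a dominant echo of $m_0$.

For $(y,\eta)$ near $(y_0,\eta_0)$ put $\omega=\eta/|\eta|$ and
$$\eta_\pm=\tfrac12|\eta|(\omega\pm\vartheta e),\qquad e\perp\omega,\quad|e|=1,\quad\vartheta\ge0.$$
We can choose a neighborhood $\mathcal O$ of $(y_0,\eta_0)$, a continuous function $e=e(\eta)$, and three distinct values of $\vartheta$, so that Lemma 2.2 applies to all these pairs for large $i$.

Let $U_\pm$ be beams through $(y,\eta_\pm)$, in tubes of radius less than $\delta_0/2$, with initial Hessians
$$\mathsf M_\pm=\tfrac i2\big(I+\vartheta^2\omega\otimes\omega\mp\vartheta(\omega\otimes e+e\otimes\omega)\big).$$
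These have positive imaginary part and satisfy
$$\mathsf M_++\mathsf M_-=i(I+\vartheta^2\omega\otimes\omega),\qquad \mathsf M_+\eta_+=\mathsf M_-\eta_-.\tag{4.1}$$

Switch $U_\pm$ on with a time cutoff $\zeta_\pm$ just after $t=-\ell_\pm$, while its tube is outside $\overline\Omega$. Take $F=[\mathcal P_m,\zeta_+]U_+$, and let $F'$ be the time reversal of $[\mathcal P_m,\zeta_-]U_-$. These sources are $O(h^{-s-1})$ in $H^s$. By energy estimates,
$$u^F(t)=U_+(t)+O(h^\infty),\qquad v^{F'}(t)=U_-(-t)+O(h^\infty)$$
in $C^\infty$ near $I\times\overline\Omega$. Outside $I$ one of the two waves vanishes. After a time translation we obtain, for $T_1$ large enough,
$$\Big|\int_I\langle\tilde f,\mathbf b\rangle dt\Big|\le C_0h^{-2s-2}|f|_{m,T_1}+C_N\|f\|_{-N-5}.\tag{4.2}$$
Here $\mathbf b$ is formed from $U_+(t)$ and $U_-(-t)$. Thus $\mathbf b=h^{-2}e^{i\Psi/h}\mathbf a$, where $\Psi(t,x)=\phi_+(t,x)+\phi_-(-t,x)$ and $\mathbf a=\mathbf a_0+O(h)$ in $C^\infty$. Differentiating the exponentials gives
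$$\mathbf a_0(0,y)=-|\eta_+|^2\mathbf v_\vartheta,\qquad\mathbf v_\vartheta=(1,\varsigma,\varsigma^2),\qquad\varsigma=\frac{1-\vartheta^2}{1+\vartheta^2}.$$

**The collision at the mirror.** Expand $\Psi$ at $(0,y)$ using (2.1). The term linear in $t$ cancels because $|\eta_+|=|\eta_-|$. For the same reason both rays have $\dot\xi(0)=-|\eta_+|\nabla c(y)$. This and (4.1) cancel the mixed terms. Therefore
$$\Psi(t,y+X)=\eta\cdot X+\tfrac i2\big(|X|^2+\vartheta^2(\omega\cdot X)^2\big)+\beta t^2+O(|(t,X)|^3),\qquad\operatorname{Im}\beta>0.$$
By Lemma 2.2(2), $\operatorname{Im}\Psi\ge C_0^{-1}(t^2+|X|^2)$ on the support of $\mathbf a$ for $|t|\le t_0$. Rescale $t$ and $X$ by $\sqrt h$ and integrate in time. Taylor's formula and this Gaussian bound give
$$h^{3/2}\int_{-t_0}^{t_0}\mathbf b\,dt=W^h_{y,\eta}\big(\gamma\,\mathbf v_\vartheta\,\mathsf g_\vartheta+\sqrt h\,\mathbf r_h\big),\qquad\mathsf g_\vartheta(X)=\mathsf g(X)e^{-\vartheta^2(\omega\cdot X)^2/2}.\tag{4.3}$$
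Here $\mathbf r_h$ is bounded in $\mathcal S$, and $\gamma=-|\eta_+|^2(\pi/(-i\beta))^{1/2}$ is bounded away from zero.

**The other collisions.** Let $t\in I$ and $|t|\ge t_0$. Then $\mathbf b(t)=0$ unless $|\mathsf d(t)|\le\delta_0$. In that case each term of $h^2\mathbf b(t)$ is a product of packets $W^h_{x_\pm,\xi_\pm}a_\pm$, with $a_\pm$ bounded in $\mathcal S$. Up to a constant of modulus one, this product is
$$W^h_{x_+,\,\xi_++\xi_-}\big[a_+(X)\,a_-(X+\mathsf d(t)/\sqrt h)\big].$$
Each Schwartz seminorm of the bracket is $O((1+|\mathsf d(t)|^2/h)^{-1})$.

On the set of such $t$ we have $|\dot{\mathsf d}|\ge\delta_0$, and $\ddot{\mathsf d}$ is bounded. So this set is covered by a bounded number of intervals, on each of which the derivative of some component of $\mathsf d$ stays away from zero. The integral of $(1+|\mathsf d|^2/h)^{-1}$ over it is thus $O(\sqrt h)$.

Lemmas 3.1 and 2.2(3) now bound $h^{3/2}\int_{|t|\ge t_0}|\langle\tilde f,\mathbf b\rangle|\,dt$. Applying Lemma 3.1 also to $\mathbf r_h$, we deduce from (4.2) and (4.3) that on $\mathcal O$,
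$$\begin{aligned}|\langle\mathbf v_\vartheta\cdot\tilde f,W^h_{y,\eta}\mathsf g_\vartheta\rangle|\le{}&C_0h^{-2s-2}|f|_{m,T_1}+C_N\|f\|_{-N-5}\\&+(C_0\kappa^N+C_N\sqrt h)\Big(\frac{H(y,\eta)}h\Big)^N[\tilde f]_N.\end{aligned}\tag{4.4}$$

**Absorption.** We have $\mathsf g(X)=\sqrt{1+\vartheta^2}\int\mathsf g_\vartheta(X-r\omega)\,d\pi(r)$, where $\pi$ is the centered normal law of variance $\vartheta^2/(1+\vartheta^2)$. For $(y,\eta)$ in a smaller neighborhood $\mathcal O'\Subset\mathcal O$, average (4.4) over the base points $y+\sqrt h\,r\omega$. The values of $r$ for which we leave $\mathcal O$ have exponentially small measure, and they contribute at most $C_N\|f\|_{-N-5}$. The average of $H^N$ is $(1+O(\sqrt h))H(y,\eta)^N$.

Thus (4.4) holds with $\mathsf g$ in place of $\mathsf g_\vartheta$. The three vectors $\mathbf v_\vartheta$ form a Vandermonde matrix, so the right side of (4.4) bounds $|T_h\tilde f(y,\eta)|$ on $\mathcal O'$.

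Finitely many sets $\mathcal O'$ cover $\overline\Omega\times\{\frac12\le|\eta|\le2\}$. This fixes $C_0$, $\kappa$ and $T_1$. Choose $N\ge2s+2$ with $C_0\kappa^N\le\frac14$, and then $h_0$ with $C_N\sqrt{h_0}\le\frac14$. For $h\ge h_0$, and by (3.1) for $y$ away from $\overline\Omega$, we have $|T_h\tilde f|\le C\|f\|_{-N-5}$. Altogether,
$$[\tilde f]_N\le\tfrac12[\tilde f]_N+C|f|_{m,T_1}+C\|f\|_{-N-5}.$$
Since $[\tilde f]_N<\infty$, (3.2) proves the proposition with $M=N+4$. ∎

### 4.2. Injectivity of the linearized problem

Put $\mathcal L=L-\rho$ and $d=\operatorname{div}u$. Then
$$\mathcal Lu=\mu\Delta u+(\lambda+\mu)\nabla d+d\,\nabla\lambda+2(\widehat\nabla u)\nabla\mu-\rho u.\tag{4.5}$$
Modulo first order terms in $(u,d)$, its divergence is $(\lambda+2\mu)\Delta d+2\nabla\mu\cdot\Delta u$. Eliminating $\Delta u$ gives a $4\times4$ operator $\mathcal M=\Delta I_4+(\text{first order})$ such that
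$$\mathcal M(u,\operatorname{div}u)=\mathcal J\mathcal Lu,\qquad\mathcal Jg=\Big(\frac g\mu,\ \frac{\operatorname{div}g-2\mu^{-1}\nabla\mu\cdot g}{\lambda+2\mu}\Big).\tag{4.6}$$
The first three rows of $\mathcal M$ are (4.5) divided by $\mu$. This is a form of the reduction in [ER].

Let $\theta\in\mathbb C^3\setminus0$ satisfy $\theta\cdot\theta=0$, and write $\partial_\theta=\theta\cdot\nabla$. Then
$$e^{-\tau\theta\cdot x}\mathcal Me^{\tau\theta\cdot x}=2\tau(\partial_\theta-\mathcal A_\theta)+\mathcal M,$$
where the matrix $\mathcal A_\theta(x)$ is linear in $\theta$. For $(a,b)\in\mathbb C^3\oplus\mathbb C$,
$$\mathcal A_\theta(a,b)=\Big(-\frac{(\partial_\theta\mu)a+[(\lambda+\mu)b+a\cdot\nabla\mu]\theta}{2\mu},\ *\Big).\tag{4.7}$$
The last entry will not matter. The space $E_\theta=\{(a,b):\theta\cdot a=0\}$ is invariant under $\mathcal A_\theta$.

**Lemma 4.2.** *Let $X$ be a smooth $E_\theta$-valued solution of $\partial_\theta X=\mathcal A_\theta X$ near $\overline D$, and let $r\geq 0$. For real $\tau$ with $|\tau|$ large there are solutions of $\mathcal Lu_\tau=0$ near $\overline D$ such that*
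$$e^{-\tau\theta\cdot x}(u_\tau,\operatorname{div}u_\tau)\to X\quad\text{in }C^r(\overline D)\text{ as }|\tau|\to\infty.$$

We also use three facts about $\partial_\theta$, in which $\mathcal A$ is any smooth square matrix. They and Lemma 4.2 are justified in Appendix B.

- **(F1)** On any ball, $\partial_\theta C=\mathcal AC$ has a smooth invertible solution. Equations $(\partial_\theta-\mathcal A)X=g$, with $g$ smooth near the closed ball, have smooth solutions.
- **(F2)** For $r\in\mathbb R$ and $w\in H^{r+1}$ supported in $\overline D$, we have $\|w\|_{H^r}\le C\|(\partial_\theta-\mathcal A)w\|_{H^r}$. The constant is uniform for $|\theta|=1$ and $\mathcal A$ bounded in $C^\infty$.
- **(F3)** Suppose $g\in H^r$ has compact support in $D$ and annihilates $e^{-i\zeta\cdot x}$ for all $\zeta\in\mathbb C^3$ with $\theta\cdot\zeta=0$. Then $g=\partial_\theta w$ for some $w\in H^r$ with compact support in $D$.

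**Proposition 4.3.** *Let $m$ be any medium, extended to $\mathbb R^3$, and let $f$ be a triple of distributions supported in $\overline\Omega$. If $|f|_{m,T}=0$ for all $T$, then $f=0$.*

*Proof.* By time translation, $\mathcal B_f(u^F,v^{F'})=0$ for all compactly supported smooth sources outside $\overline\Omega$. Let $\mathcal Lu=\mathcal Lv=0$ in $D$. Take $\zeta\in C_c^\infty(D)$ equal to $1$ near $\overline\Omega$, and $\psi\in C_c^\infty(\mathbb R)$ with $\int e^{-t}\psi\,dt=1$.

The forward wave with source $-\psi(t)\mathcal L(\zeta u)$ grows at most polynomially in every Sobolev norm. Its Laplace transform at $1$ is $\zeta u$. Pair this wave with all time translates of the reversed wave built from $v$, and take the Laplace transform of the resulting convolution. With $d'=\operatorname{div}v$ we get
$$\langle f_\lambda,dd'\rangle+2\langle f_\mu,\widehat\nabla u:\widehat\nabla v\rangle+\langle f_\rho,u\cdot v\rangle=0.\tag{4.8}$$

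Next we remove the derivatives from (4.8). We have
$$\operatorname{div}(\sigma(u)v+\sigma(v)u)=2\lambda dd'+4\mu\widehat\nabla u:\widehat\nabla v+2\rho\,u\cdot v,$$
$$\sigma(u)v+\sigma(v)u=(\lambda-\mu)(d'u+dv)+\mu\nabla(u\cdot v)+\mu\operatorname{div}(u\otimes v+v\otimes u).$$
Pair the first identity with $\phi=f_\mu/\mu$ and insert the second. Then (4.8) says that the distribution $\mathcal Q((u,d),(v,d'))$ has integral zero, where
$$\mathcal Q((a,b),(a',b'))=(f_\lambda-\lambda\phi)bb'-\tfrac12(\lambda-\mu)\nabla\phi\cdot(b'a+ba')+Ya\cdot a',$$
$$Y=\widehat\nabla(\mu\nabla\phi)+\big(\tfrac12\operatorname{div}(\mu\nabla\phi)+f_\rho-\rho\phi\big)I.$$
Lemma 4.2, applied with $\tau$ and $-\tau$, gives
$$\int\mathcal Q(X,X')=0\tag{4.9}$$
for all $E_\theta$-valued solutions $X,X'$ of the transport equation.

By (F1) there is a frame $X_1,X_2,X_3$ of such solutions. We may multiply $X_i$ by $e^{-i\zeta\cdot x}$ whenever $\theta\cdot\zeta=0$. By (F3), $\mathcal Q(X_i,X_j)=\partial_\theta Z_{ij}$ with $Z_{ij}$ compactly supported in $D$. Define a symmetric form $Z_\theta$ on $E_\theta$, with distribution coefficients, by $Z_\theta(X_i,X_j)=Z_{ij}$. For constant $X,X'\in E_\theta$ it satisfies
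$$\partial_\theta Z_\theta(X,X')+Z_\theta(\mathcal A_\theta X,X')+Z_\theta(X,\mathcal A_\theta X')=\mathcal Q(X,X').\tag{4.10}$$
By (F2), the compactly supported solution of (4.10) is unique. Hence $Z_{t\theta}=t^{-1}Z_\theta$, and (F2) gives $\|Z_\theta\|_{H^r}\le C/|\theta|$ for a fixed $r$.

For $z\in\mathbb C$ let
$$a_1=(1,i,z),\qquad a_2=(-z,iz,1),\qquad\theta(z)=a_1+za_2.$$
Then $\theta(z)$ is null, $|\theta(z)|$ is comparable to $1+|z|^2$, and $(a_1,0)$, $(a_2,0)$, $\mathbf e=(0,1)$ form a basis of $E_{\theta(z)}$. In this basis (4.10) has coefficients holomorphic in $z$. Applying (F2) to differences and then to difference quotients, with $r$ lowered by a fixed amount, shows that the entries of $Z_{\theta(z)}$ are entire. Entries with one argument equal to $\mathbf e$ are $O(|z|^{-1})$. By Liouville's theorem,
$$Z_\theta(\mathbf e,\cdot)=0.$$

Now fix $\theta=\theta(0)$ and put $\mathbf t=(\theta,0)$, $\beta=Z_\theta(\mathbf t,\mathbf t)$. Evaluate (4.10) on $(\mathbf e,\mathbf e)$, $(\mathbf t,\mathbf e)$ and $(\mathbf t,\mathbf t)$. By (4.7) the results are
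$$f_\lambda=\lambda\phi,\qquad\beta=\frac{\lambda-\mu}{\lambda+\mu}\,\mu\partial_\theta\phi,\qquad\partial_\theta\beta-2\frac{\partial_\theta\mu}\mu\beta=\partial_\theta(\mu\partial_\theta\phi).$$
So the compactly supported distribution
$$w=\mu\partial_\theta\phi-\beta=\frac{2\mu^2}{\lambda+\mu}\partial_\theta\phi$$
satisfies $\partial_\theta w=Aw$ for a smooth scalar function $A$. Two applications of (F2) give $w=0$ and then $\phi=0$. Thus $f_\lambda=f_\mu=0$.

Finally, let $\omega$ be any real unit vector, and take a null $\theta$ with $\theta\cdot\omega=0$. For $a=\mu^{-1/2}\omega+a_0\theta$, the transport equation is an inhomogeneous system for the two scalars $(a_0,b)$. It is solvable by (F1). Since $a\cdot a=1/\mu$, (4.9) with $X'=e^{-it\omega\cdot x}X$ shows that the Fourier transform of $f_\rho/\mu$ vanishes on $\mathbb R\omega$. Hence $f_\rho=0$. ∎

### 4.3. Proof of Theorem 1.1

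We claim that there are $M,T_0,C$ and a neighborhood of $m_0$ on which
$$\|f\|_{-M}\le C|f|_{m,T_0}\tag{4.11}$$
for all real bounded $f$ supported in $\overline\Omega$.

Otherwise there are $m_i\to m_0$ and $f_i$ with $\|f_i\|_{-i}>i|f_i|_{m_i,i}$. Take $M$ from Proposition 4.1 and normalize $\|f_i\|_{-M}=1$. Then $|f_i|_{m_i,i}\to0$, so $\|f_i\|_{-M-1}$ stays away from zero. A subsequence converges in $H^{-M-1}$ to some $f\ne0$. For fixed sources, the waves of $m_i$ converge in $C^\infty$ to those of $m_0$. Thus $|f|_{m_0,T}=0$ for all $T$, which contradicts Proposition 4.3.

Let $f=1_\Omega(\tilde m-m)$ and $T=T_0+2$. Take exterior sources $F,F'$ of unit $H^s$ norm, supported in $1<t<T-1$. The traces of $u^F$ and $v^{F'}$ are bounded in $H^s$. By causality, cutting these traces off outside $[1,T-1]$ does not affect (1.4).

If $\tilde u$ is the solution for $\tilde m$ with the same trace as $u^F$, the energy estimate gives $\|\tilde u-u^F\|_{H^1}\le C\|f\|_{C^1(\overline\Omega)}$. By (1.4) and (4.11),
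$$\|f\|_{-M}\le C\|\Lambda_m-\Lambda_{\tilde m}\|_{s,T}+C\|f\|_{C^1(\overline\Omega)}^2.\tag{4.12}$$

Mollify $f$ at scale $r$ with a kernel supported in an interior cone of $\Omega$ that reproduces polynomials of degree less than $k$. For $j<k$ and small $r$ this gives
$$\|f\|_{C^j(\overline\Omega)}\le Cr^{k-j}\|f\|_{C^k(\overline\Omega)}+Cr^{-j-M-3/2}\|f\|_{-M}.$$
Optimizing in $r$, we get
$$\|f\|_{C^j(\overline\Omega)}\le C\|f\|_{-M}^{\alpha}\|f\|_{C^k(\overline\Omega)}^{1-\alpha},\qquad\alpha=\frac{k-j}{k+M+3/2}.\tag{4.13}$$

For $j=1$ and $k=M+4$ we have $\alpha>\frac12$, so $\|f\|_{C^1}^2\le C\|f\|_{-M}\|f\|_{C^k}$. On a small enough neighborhood, the last term of (4.12) is therefore absorbed. This proves (1.1). Estimate (1.2) follows from (4.13) with $k$ large. ∎

**Corollary 4.4.** *Let $m_0$ be as in Theorem 1.1, and let $\mathcal K$ be any set of media that is compact in $C^\infty(\overline\Omega)^3$. For $T$ large, (1.1) and (1.2) hold for all $m$ in a neighborhood of $m_0$ and all $\tilde m\in\mathcal K$.*

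*Proof.* By [DDDZ, Theorem 1.2], two media coincide if their maps agree on $(0,T)$ and $T$ exceeds twice the largest $S$ travel time from a point to $\partial\Omega$ in either medium. Choose such a $T$ for $\mathcal K\cup\{m_0\}$, no smaller than that of Theorem 1.1.

By (1.4), $m\mapsto\Lambda_m$ is continuous. With $\mathcal N$ open, $\|\Lambda_{\tilde m}-\Lambda_m\|_{s,T}$ is then bounded below for $\tilde m\in\mathcal K\setminus\mathcal N$ and $m$ close enough to $m_0$. For such pairs the estimates are trivial. For the others they are Theorem 1.1. ∎

## 5. Failure of Hölder stability

Let $m_0$ be as in Theorem 1.3, and let $(x_0,e)$ be dark with $|e|=1$. For a real $\chi\in C_c^\infty(\Omega)$ put
$$q=\chi(x)\cos(ne\cdot x+\varphi),\qquad\varepsilon=n^{-k},\qquad m^\varphi=m_0+(\varepsilon q,0,0).$$
As $n\to\infty$, these media tend to $m_0$ in $C^{k-1}$. Consider the following condition on returning rays.

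**(R)** If $\eta\in R_e\mathcal E_{x_0}$ and $\Phi^t(x_0,\eta)=(x_0,\eta')$ for some real $t$, then $\eta'=\eta$.

**Proposition 5.1.** *Given $T>0$ and $J\ge2$, there is $\chi\ne0$ such that for every sufficiently large $k$,*
$$\|\Lambda_{m^0}-\Lambda_{m^\pi}\|_{2,T}=O(\varepsilon^2n^3)\qquad\text{as }n\to\infty.$$
*If (R) holds, the left side is $O(\varepsilon^J)$.*

### 5.1. Reduction to a scalar equation

Set
$$A_0=-c^2\Delta,\qquad A=A_0-\varepsilon q\Delta,\qquad P_0=\partial_t^2+A_0,\qquad P=\partial_t^2+A.$$
Let $u$ and $v$ be the forward and backward elastic waves in $m^\varphi$ with boundary values $g,g'$ of unit $H^2$ norm. Their energies are bounded uniformly in $n$ and $\varphi$.

Since $\mu$ and $\rho$ are constant, $\operatorname{div}u$ and $z=\operatorname{div}v$ solve the transposed equation $P^tz=0$. Let $w$ be the second time primitive of $(c^2+\varepsilon q)\operatorname{div}u$ that vanishes for $t<0$. Then $\Delta w=\operatorname{div}u$ and $Pw=0$. So $w$ is bounded in $H^2_{\rm loc}(\mathbb R\times\Omega)$, while $z$ is bounded in $L^2_{\rm loc}$ and vanishes for $t>T$. By (1.4),
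$$\partial_\varphi\langle\Lambda_{m^\varphi}g,g'\rangle=\mathcal I(w):=-\int\langle(\partial_\varphi A)w,z\rangle\,dt.\tag{5.1}$$
It suffices to bound $\mathcal I(w)$ uniformly in $g,g',\varphi$.

Let $K$ be a large constant, and let $\psi\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Cut off the convolution kernel of $\psi(D_t/Kn)$ smoothly to $|t|<1$; this changes it by $O(n^{-\infty})$ in $\mathcal S$. Let $w_{\rm lo}$ be the convolution of $w$ with this kernel, and let $w_{\rm hi}=w-w_{\rm lo}$.

Both parts are annihilated by $P$, vanish for $t<-1$, and are bounded in $H^2_{\rm loc}$. Up to $O(n^{-\infty})$, their time frequencies satisfy $|\tau|\le2Kn$ and $|\tau|\ge Kn$, respectively. We choose $K$ first, independently of $\chi$, and then choose $\chi$.

### 5.2. High frequencies

Let $\mathcal G=\{(t,x,\tau,\xi):|\tau|=H(x,\xi),\ (x,\xi)\in\mathcal E\}$. Call $Q\in\Psi^0(\mathbb R\times\Omega)$ *admissible* if its kernel has compact support and $\operatorname{WF}'(Q)\cap\mathcal G=\emptyset$.

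**Lemma 5.2.** *If $Q$ is admissible and $K,k$ are large, then $\|Qw_{\rm hi}\|_{H^2}=O(\varepsilon^J)$. The required size of $K$ does not depend on $\chi$.*

*Proof.* We show that there are an admissible $Q'$ and an absolute constant $\nu$ such that for large $K$,
$$\|Qw_{\rm hi}\|_{H^2}\le C\varepsilon n^\nu\|Q'w_{\rm hi}\|_{H^2}+O(n^{-\infty}).\tag{5.2}$$
For $k\ge2\nu$, the lemma follows after $2J$ iterations.

We use two observations. First, a smoothing operator maps $w_{\rm hi}$ to $O(n^{-\infty})$. Second, conjugation by $e^{\pm ine\cdot x}$ translates symbols by $\pm ne$, which at frequencies at least $Kn$ changes directions by $O(1/K)$. Consequently, let $\Pi$ be a fixed pseudodifferential operator and let $Q'=I$ microlocally near $\operatorname{WF}'(\Pi)$. Then for large $K$, both $\Pi q\Delta$ and $q\Delta\Pi$ map $(I-Q')w_{\rm hi}$ to $O(n^{-\infty})$.

By a partition of unity we may assume that $\operatorname{WF}'(Q)$ is small. If it lies in the elliptic set of $P_0$, write $Q=\Pi P_0$ modulo smoothing, with $\Pi$ of order $-2$ and $\operatorname{WF}'(\Pi)\subset\operatorname{WF}'(Q)$. Since $P_0w_{\rm hi}=\varepsilon q\Delta w_{\rm hi}$, we obtain (5.2).

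Otherwise $\operatorname{WF}'(Q)$ is close to a bicharacteristic of $P_0$ that misses $\mathcal G$, and hence stays over $\Omega$. Solving transport equations along the flow gives an admissible $\Pi$, elliptic on $\operatorname{WF}'(Q)$, such that $[P_0,\Pi]$ is smoothing on a time interval reaching from $t=-3$ past the support of $Q$. Take the kernel of $\Pi$ close to the diagonal. Then $\Pi w_{\rm hi}$ vanishes for $t<-2$ and near $\partial\Omega$. On that time interval,
$$P\,\Pi w_{\rm hi}=-\varepsilon[q\Delta,\Pi]Q'w_{\rm hi}+O(n^{-\infty}).$$
The commutator has order one, and its norm from $H^2$ to $H^1$ is $O(n^\nu)$. The energy estimate for $P$ is uniform in $n$ and gives (5.2). ∎

We next write $\partial_\varphi A$ as a commutator near $\mathcal G$, by the method of averaging. Because $\mathcal E_{x_0}\cap e^\perp=\emptyset$, there are a ball $U\Subset\Omega$ about $x_0$ and $\delta_1>0$ such that $|e\cdot\xi|>3\delta_1|\xi|$ on $\mathcal E$ over $\overline U$. Fix $\chi_1,\chi_2\in C_c^\infty(U)$ with $\chi_1=1$ near $x_0$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. We shall take $\chi$ supported in the interior of $\{\chi_1=1\}$. Put
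$$\mathcal R(\delta,K')=\{\xi:\ |e\cdot\xi|\ge\delta|\xi|,\ |\xi|\ge K'n\}.$$

**Lemma 5.3.** *There are a constant $K_1$ independent of $\chi$, a Fourier multiplier $\Theta$ with $0\le\Theta\le1$ and $\Theta=1$ on $\mathcal R(2\delta_1,K_1)$, and a spatial pseudodifferential operator $B=\chi_2B\chi_2$, with the following property. For large $k$, the operator $\mathsf R=\partial_\varphi A+[B,A]$ satisfies $\mathsf R=\mathsf R\chi_2$ and*
$$\|\mathsf R\|_{H^2\to L^2}=O(1),\qquad\|\mathsf R\Theta\|_{H^2\to L^2}=O(\varepsilon^J).$$

*Proof.* Write $\mathsf e_l=e^{il(ne\cdot x+\varphi)}$. Consider finite sums $\sum_l\mathsf e_l\,b_l(x,\xi;n)$ such that
$$|\partial_x^\alpha\partial_\xi^\beta b_l|\le C_{\alpha\beta}\,n^\nu|\xi|^{r-|\beta|}$$
on some region $\mathcal R(\delta,K')$ with $\delta<\delta_1$, for some $\nu$ independent of $\alpha,\beta$. Let $\mathfrak A^r$ be the space of these sums, modulo those for which every $\nu\in\mathbb R$ is allowed on one such region.

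The symbol of a composition is
$$\mathsf e_lb\ \#\ \mathsf e_{l'}b'=\mathsf e_{l+l'}\big(b(x,\xi+l'ne)\,\#\,b'\big).$$
It is defined after increasing $\delta$ slightly and increasing $K'$. The difference $b(x,\xi+l'ne)-b(x,\xi)$ has order one less than $b$, with an extra factor $n$. Hence $[\mathfrak A^1,\mathfrak A^r]\subset\mathfrak A^r$.

For $l\ne0$ and $b$ of order one,
$$[\mathsf e_lb,A_0]=\mathsf e_l\big(-c^2\,l\,n\,(2e\cdot\xi+l\,n)\,b+\mathsf r_lb\big),$$
where $\mathsf r_lb$ has order two and the same $\nu$ as $b$. For $K'$ large, the first coefficient is elliptic of size $n|\xi|$. Dividing by it and iterating gains a factor $n^{-1}$ each time. By asymptotic summation, every element of $\mathfrak A^2$ with no $l=0$ term equals $[S,A_0]$ for some $S\in\mathfrak A^1$. This procedure does not enlarge supports in $x$.

We construct a formal series $S=\sum_{j\ge1}\varepsilon^jS_j$, with $S_j\in\mathfrak A^1$ supported over $\operatorname{supp}\chi$. The coefficient of $\varepsilon^j$ in $e^{\operatorname{ad}S}A$ is $[S_j,A_0]$ plus terms already determined. Choose $S_j$ to cancel those with $l\ne0$. Then $e^{\operatorname{ad}S}A$ does not depend on $\varphi$. Differentiating in $\varphi$ gives the formal identity
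$$\partial_\varphi A+[B,A]=0,\qquad B=\sum_{i\ge0}\frac{(-\operatorname{ad}S)^i}{(i+1)!}\partial_\varphi S=\sum_{j\ge1}\varepsilon^jB_j,\quad B_j\in\mathfrak A^1.$$

Truncate $B$ at $j=J$. The error is $-\varepsilon^{J+1}[B_J,q\Delta]$, of order two and size $\varepsilon^{J+1}n^{\nu_J}$. Only finitely many shifts have been used, so everything is valid on a region that depends only on $J$ and $\delta_1$.

Cut the symbol of $B$ off to this region, quantize it on the left, and compose on the right with $\chi_1$. The last step changes it by a smoothing operator of size $O(n^{-\infty})$. Now $\mathsf R$ has order two, and its norm is at most $\varepsilon$ times a power of $n$ that depends only on $J$.

Choose $\Theta$ supported in a smaller region, on which the cutoff and its shifts by $\pm ne$ equal $1$. There the symbol calculation applies, and it gives $\|\mathsf R\Theta\|=O(\varepsilon^{J+1}n^{\nu_J})$. Taking $k$ large proves both bounds. ∎

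Since $Pw_{\rm hi}=0$ and $P^tz=0$, integration by parts in time gives $\int\langle[B,A]w_{\rm hi},z\rangle\,dt=0$. Thus
$$\mathcal I(w_{\rm hi})=-\int\langle\mathsf R\Theta\chi_2w_{\rm hi}+\mathsf R(1-\Theta)\chi_2w_{\rm hi},\,z\rangle\,dt.$$
On $-1\le t\le T$, split $\chi_2w_{\rm hi}$ into $Qw_{\rm hi}$, with $Q$ admissible, and a part microlocalized close to $\mathcal G$. On the second part, $|e\cdot\xi|>2\delta_1|\xi|$ and $|\xi|\ge C^{-1}Kn$. For $K$ large, $1-\Theta$ maps it to $O(n^{-\infty})$. Lemmas 5.2 and 5.3 now give
$$\mathcal I(w_{\rm hi})=O(\varepsilon^J).\tag{5.3}$$
This fixes $K$.

### 5.3. Frequencies of order at most $n$

In this range the grating does reflect waves, and we must follow them. Let $\chi$ be supported within distance $\delta$ of $x_0$. Let $\zeta\in C_c^\infty(\Omega)$ equal $1$ outside the $\delta$-collar of $\partial\Omega$. The sources $F=P(\zeta w_{\rm lo})$ and $F'=P^t(\zeta z)$ are supported in that collar.

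Let $E$ and $E_0$ be the forward solution operators of $P$ and $P_0$ on $\mathbb R\times\mathbb R^3$. Since $\partial_\varphi E=-E(\partial_\varphi A)E$,
$$\mathcal I(w_{\rm lo})=\langle(\partial_\varphi E)F,F'\rangle.$$

On bounded time intervals, the energy estimate and the equation bound $\|Eg\|_{H^1}+\|\Delta Eg\|_{L^2}$ by $C(\|g\|_{L^2}+\|\partial_tg\|_{L^2})$. The same holds for $E_0$. These operators commute with $\partial_t$, and $\|\partial_t^iF\|_{L^2}=O(n^i)$. Also $F'$ is bounded in $L^2_tH^{-1}_x$. Iterating $E=E_0+\varepsilon E_0q\Delta E$ therefore gives, for each $J'\ge1$,
$$\mathcal I(w_{\rm lo})=\sum_{j=1}^{J'}\varepsilon^j\sum_{|l|\le j}il\,e^{il\varphi}\langle w_{j,l},F'\rangle+O(\varepsilon^{J'+1}n^{J'+2}).\tag{5.4}$$
Here $w_{0,0}=E_0F$, $w_{j,l}=0$ for $|l|>j$, and
$$w_{j+1,l}=\tfrac12\sum_\pm E_0\big(\chi e^{\pm ine\cdot x}\Delta w_{j,l\mp1}\big).\tag{5.5}$$
Only terms with $l\ne0$ occur in (5.4). We show that they are negligible in the collar.

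We use semiclassical wavefront sets [Zw] with $h=1/n$, on a fixed neighborhood of $-1\le t\le T$. The argument applies to an arbitrary sequence of data $g,g',\varphi$, so its conclusions are uniform. By elliptic regularity, $F$ is localized at bounded semiclassical frequencies, with $|\tau|\le2K$.

For a source $g$ localized at bounded frequencies, the elliptic and propagation theorems place $\operatorname{WF}_h(E_0g)$ in the union of three sets: $\operatorname{WF}_h(g)$, the bicharacteristics issuing from it, and the zero section. The zero section can be omitted if $\operatorname{WF}_h(g)$ misses it. Indeed, the part of $g$ with small $\tau$ is then elliptic and has a local parametrix, while $E_0$ commutes with convolution in time.

Define the compact set
$$\Sigma=\{(\tau,\xi):\ |\tau|=c(x_0)|\xi|\le2K,\ \xi\in\mathcal E_{x_0}\cup\{0\}\}.$$
Consider the following statement.

**(S$_j$)** Over $\operatorname{supp}\chi$, the frequencies in $\operatorname{WF}_h(w_{j,l})$ lie within distance $o(1)$ of $\Sigma+(0,le)$ as $\delta\to0$, for every $l$.

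Statement (S$_0$) holds because limits of rays from the collar touch $\partial\Omega$ and so belong to $\mathcal E$.

Assume (S$_j$). The source in (5.5) then has wavefront set over $\operatorname{supp}\chi$, with frequencies close to $\Sigma+(0,le)$. Let $l\ne0$. This set does not contain the origin. If its point $(\tau,\xi+le)$ is characteristic at $x_0$, then $|\xi+le|=|\xi|$, and so
$$\xi+le=R_e\xi\in R_e\mathcal E_{x_0}.$$
By darkness, these points form a compact set outside $\mathcal E$. During the time considered their rays stay a positive distance from $\partial\Omega$. For small $\delta$ it follows that
$$\langle w_{j+1,l},F'\rangle=O(n^{-\infty}),\qquad l\ne0.\tag{5.6}$$
Taking $j=0$ and $J'=1$ gives $\mathcal I(w_{\rm lo})=O(\varepsilon^2n^3)$.

Now assume (R). We check that (S$_j$) implies (S$_{j+1}$). Consider a bicharacteristic segment that starts in the wavefront set of the source in (5.5) and ends over $\operatorname{supp}\chi$. As $\delta\to0$, either its frequency tends to zero, which can happen only for $l=0$, or a subsequence tends to a loop at $x_0$, possibly of length zero.

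If $l=0$, the loop starts in $\Sigma$. It ends in $\Sigma$ because $\mathcal E$ and $\tau$ are invariant. If $l\ne0$, it starts in $R_e\mathcal E_{x_0}$, and by (R) it ends with the same covector. This proves (S$_{j+1}$).

Thus, for $\delta$ small, (5.6) holds for all $j<J$. With $J'=J$ and $k\ge J+2$, (5.4) gives $\mathcal I(w_{\rm lo})=O(\varepsilon^J)$. Combining these bounds with (5.3) and integrating (5.1) over $0\le\varphi\le\pi$ proves Proposition 5.1. ∎

### 5.4. Proof of Theorem 1.3

Any neighborhood $\mathcal N$ contains $m^0$ and $m^\pi$ once $k$, and then $n$, are large. Also
$$\|m^0-m^\pi\|_{-M}=2\varepsilon\|\chi\cos(ne\cdot x)\|_{-M}\ge C^{-1}\varepsilon n^{-M}.$$

In case (a), Lemma 2.3 provides a dark covector. By Proposition 5.1, estimate (1.3) would give $\varepsilon n^{-M}\le C(\varepsilon^2n^3)^\alpha$. For $\alpha>\frac12$ and large $k$, this fails as $n\to\infty$.

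In case (b), $p(r)=2r/(1+r^2)$ satisfies $p(1)=1$ and $p(R)<1/\sqrt2$. Take $|x_0|=1$ and $e$ at angle $\pi/4$ to $x_0$. As in Section 2, $(x_0,e)$ is dark, and the rays starting in $R_e\mathcal E_{x_0}$ stay in $\{|x|<R\}$. There $c^{-2}dx^2$ is the round metric in stereographic coordinates. These rays are great circles, so (R) holds. Estimate (1.3) would give $\varepsilon n^{-M}\le C\varepsilon^{J\alpha}$, which fails when $J\alpha\ge2$ and $k>M$. ∎

## 6. Conclusion

Trapping in itself does not prevent stable recovery of the density and the Lamé parameters. What matters is whether the escaping $P$ rays have enough aperture to produce a reflection from every direction. Without this aperture, Hölder stability can fail completely, although uniqueness persists.

The results have limits. The media are smooth, so the interfaces of [BHKU] are not covered. The time in Theorem 1.1 comes from compactness and is not explicit. We do not decide the illuminating speeds that are not strongly illuminating, nor the case where the covectors without an echo form a nonempty nowhere dense set. Finally, illumination is shown to be sharp as a condition on $c_P$ alone. For variable $\mu$ and $\rho$, converted waves may carry further information.

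## Appendix A. Proofs of the geometric statements

*Proof of Theorem 1.2.* Openness follows from Lemma 2.2 and compactness.

Let $c$ be non-trapping and $y\in\overline\Omega$. Let $[-a,b]$ be the maximal interval about $0$ on which $\gamma_{y,\eta}$ stays in $\overline\Omega$. Changing the sign of $\eta$, assume $a\le b$, so that $a<\infty$. If the orbit is periodic, its least period exceeds $2a$, since otherwise it would lie in $\overline\Omega$.

Choose $\ell>a$ with $\gamma_{y,\eta}(-\ell)\notin\overline\Omega$ and, in the periodic case, $2\ell$ below the least period. Take $\eta_\pm=\eta/2$ and $\ell_\pm=\ell$. At a collision $t\ne0$ we have $\xi_+\ne\xi_-$ and $|\xi_+|=|\xi_-|$. The strict triangle inequality shows that the echo is dominant.

For density we need a perturbation fact. Suppose an arc of $\gamma=\gamma_{y,\eta}|_{[0,t]}$ lies in $D$ and is not met by the rest of the segment. We claim that variations $\delta c=\psi c$ supported near this arc move $\gamma(t)$ in every direction.

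Given $v\in\mathbb R^3$, let $(X,\Xi)$ solve the linearized Hamilton equations with value $(0,v)$ at time $t$. Up to sign, the variation of $v\cdot\gamma(t)$ is
$$\int_0^t\big(H\,X\cdot\nabla\psi+\psi\,dH(X,\Xi)\big)\,dr.$$
The flow preserves $\xi\cdot dx$, so $X$ is orthogonal to $\dot\gamma$. If the integral vanishes for all $\psi$, then $X=0$ and $dH(X,\Xi)=0$ on the arc. The equation for $\dot X$ makes $\Xi$ parallel to $\xi$, and hence $\Xi=0$. Thus $v=0$, which proves the claim.

For $\eta_i$ in a fixed countable dense subset of $S^2$, consider the maps
$$(y,t_1,t_2)\mapsto\big(\gamma_{y,\eta_i}(t_i)-y\big)_{i=1,2}\in\mathbb R^6,$$
$$(y,\omega,t_1,t_2,t_3)\mapsto\big(\gamma_{y,\eta_i}(t_i)-\gamma_{y,R_\omega\eta_i}(t_i)\big)_{i=1,2,3}\in\mathbb R^9,$$
where $y\in D$ and $\omega\in S^2$. Their domains have dimensions $5$ and $8$. By parametric transversality, for a residual set of speeds none of these maps has a zero at which its derivative with respect to $c$ is onto. Fix an illuminating speed in this residual set.

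For $y\in\overline\Omega$ and $\ell>0$, let $Z$ be the closed set of $\eta\in S^2$ such that $\gamma_{y,\eta}(t)=y$ for some $0<t\le\ell$. Suppose $Z$ has interior. Then we can choose two different first return loops, with initial directions in the countable set, that are not reverses of each other. Their initial arcs are met by no other part of the two loops. By the perturbation fact this gives a forbidden zero of the first map. So $Z$ is nowhere dense.

Take an echo of $(y,\omega)$ with $\ell_\pm\le\ell$. The unit vectors $\eta$ for which $(\eta,-R_\omega\eta)$ is an echo with these times form a nonempty open set. Choose $\eta_1,\eta_2,\eta_3$ in it, from the countable set, so that the twelve vectors $\pm\eta_i,\pm R_\omega\eta_i$ are distinct and lie outside $Z$.

If all three echoes had a collision $t_i\ne0$, perturbations along their initial arcs would give a forbidden zero of the second map. So one of them has no further collision and is dominant. The illuminating speeds form an open set, and density follows from Baire's theorem. ∎

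*Proof of Lemma 2.3.* The open set $V$ of incoming covectors is dense in $\mathcal E$. Otherwise there is an open subset $O$ of $\{H=1\}$ whose rays stay in $\overline\Omega$ for $t\le0$ and are all outside at some time $t_1>0$. By Poincaré recurrence, some point of $O$ returns to $O$ at a time $-t<-t_1$. Its ray is then outside at the negative time $t_1-t$, a contradiction.

Let $\{O_i\}$ be a countable base of $S^2$, and let $U_i=\{x:V_x\cap O_i\ne\emptyset\}$. These sets are open. For $x$ outside the meager set $\bigcup\partial U_i$, the fiber $V_x$ is dense in $\mathcal E_x$. So is $V_x\cap(-V_x)$.

Let $x$ be such a point, and suppose $(x,e)$ is not dark. There is a unit $\eta$ with $\eta,-R_e\eta\in\mathcal E_x$. If $\eta\cdot e\ne0$, approximating these two vectors from $V_x$ gives echoes of covectors arbitrarily close to $e$. If $\eta\cdot e=0$, take $\eta'\in V_x\cap(-V_x)$ near $\eta$, and $e'\perp\eta'$ near $e$. Then $\pm\eta'+te'$ is an echo of $e'$ for small $t>0$.

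Hence, if there are no dark covectors, those with an echo are dense. ∎

## Appendix B. Complex geometrical optics solutions

The invertible solution in (F1) is due to Eskin [E]; see also [ER]. The operator $\partial_\theta$ is a Cauchy–Riemann operator in the planes spanned by $\operatorname{Re}\theta$ and $\operatorname{Im}\theta$. So the inhomogeneous equation is then solved by a Cauchy transform.

Fact (F3) is the division theorem [H, Theorem 7.3.2]. The solution lies in $H^r$ because it is the convolution of $g$ with a fundamental solution that is a locally finite measure.

For (F2), the operator $S=\partial_\theta-2K\theta\cdot x$ satisfies $[S^*,S]=4K$ when $|\theta|=1$. Hence $\|Sv\|_{L^2}^2\ge4K\|v\|_{L^2}^2$. Cut off $\mathcal A$ outside a larger ball, and apply this inequality to $v=(1-\delta^2\Delta)^{r/2}(e^{K|x|^2}w)$. A large $K$ absorbs $\mathcal A$. A small $\delta$ then absorbs the commutators, which are $O(\delta)$.

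*Proof of Lemma 4.2.* A subscript $\tau$ on an operator denotes conjugation by $e^{\tau\theta\cdot x}$. We work on balls slightly larger than $D$ and shrink them finitely many times.

First, for smooth $g$ and any $r$, the equation $(\mathcal M^t)_\tau Y=g$ has a solution of size $O(|\tau|^{-1})$ in $C^r$. Indeed, (F1) gives a finite sum $\sum_{j\ge1}\tau^{-j}Y_j$ that solves it up to an arbitrarily high power of $\tau^{-1}$. The remainder is removed by duality from the Carleman estimate
$$|\tau|\,\|w\|_{L^2}\le C\|\mathcal M_{-\tau}w\|_{L^2},\qquad w\in C_c^\infty.$$
This is the estimate for a linear weight in [DKSU]. Its proof absorbs first order terms by convexifying the weight, so it applies to any system with principal part $\Delta I$. Interior regularity converts the $L^2$ bound into a $C^r$ bound at the cost of a fixed power of $\tau$.

Transposing (4.6) shows that $\mathcal M^tY=(g,0)$ implies $\mathcal L\mathcal J^tY=g$. The operator $\mathcal J^t$ has order one. The second order part of $\operatorname{div}\mathcal J^t$ is a multiple of $\Delta$, and $\theta\cdot\theta=0$. So both conjugated operators are $O(\tau)$. Consequently,
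$$\mathcal L_\tau Z=g\quad\text{has a solution with }(Z,\operatorname{div}_\tau Z)=O(1)\text{ in }C^r.\tag{B.1}$$

Write $X=(a,b)$. Choose $a_1$ with $\theta\cdot a_1=b-\operatorname{div}a$, and put $A=a+\tau^{-1}a_1$. Then $(A,\operatorname{div}_\tau A)=X+O(\tau^{-1})$, and the transport equation gives $\mathcal M_\tau(A,\operatorname{div}_\tau A)=O(1)$. The first three rows of (4.6) show that $\mathcal L_\tau A=g_0+O(\tau^{-1})$. The last row shows that $\theta\cdot g_0=0$.

Add $\tau^{-1}a_1'+\tau^{-2}a_2$ to $A$, where $\theta\cdot a_1'=0$. This changes $(A,\operatorname{div}_\tau A)$ by $O(\tau^{-1})$. By (4.5), it adds to $g_0$ the term
$$2\mu\partial_\theta a_1'+(\partial_\theta\mu)a_1'+\big[(\lambda+\mu)(\operatorname{div}a_1'+\theta\cdot a_2)+a_1'\cdot\nabla\mu\big]\theta.$$
By (F1), choose $a_1'$ with values in $\theta^\perp$ so that the first two terms sum to $-g_0$. Then choose $a_2$ so that the bracket vanishes.

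Now $\mathcal L_\tau A=\tau^{-1}g_1+\tau^{-2}g_2$ with smooth $g_1,g_2$. By (B.1), this error is removed by a correction that changes $(A,\operatorname{div}_\tau A)$ by $O(\tau^{-1})$ in $C^r$. ∎
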